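\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}

\title{Rigidity in normed spaces without rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that packing $d$ spanning trees does not characterise rigidity in $d$-dimensional normed spaces with finitely many linear isometries. It fails for an explicit analytic norm in every dimension $d\ge15$. More generally, the edge-connectivity that forces rigidity in all such analytic spaces is quadratic in $d$: it lies between $d^2/8$ and $10d^2$. Finally, we prove that the tree condition is correct for rigid bodies joined by a $2$-degenerate graph of bars, and that $2$ cannot be replaced by $3$.
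\end{abstract}

\section{Introduction}

Rigidity theory asks which graphs, when built from stiff bars and freely turning joints, cannot be deformed. The question comes from structural engineering and also arises in network localisation and distance geometry. For the Euclidean plane it was answered by Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam} with a count of edges. In higher dimensions the corresponding count fails, because one part of a framework may rotate about a hinge that it shares with the rest.

Kitson and Power \cite{KP} began the systematic study of the same question for other norms. Most normed spaces have only finitely many linear isometries. We call such spaces \textit{rotation-free}. Their only trivial motions are translations, so there are no hinges to rotate about. Maxwell's necessary count also takes a simple form: a graph that is rigid in a rotation-free space of dimension $d$ contains $d$ edge-disjoint spanning trees \cite{Dew21}.

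Here we are interested in whether this condition is sufficient. In the plane it is. This was shown for the non-Euclidean $\ell_q$ norms in \cite{KP}, for polyhedral norms by Kitson \cite{Kit}, and for all non-Euclidean norms by Dewar \cite{Dew20}. It is conjectured to be sufficient in $\ell_q^d$ for all $d$ and all $q\in(1,\infty)\setminus\{2\}$ (see \cite{KP,DKN}), and Tay's theorem on body-bar frameworks \cite{Tay} has been extended to these spaces \cite{KPinf}. For most other norms with $d\ge3$ the correct condition is an open problem (see \cite[Section 2.2]{Dew25}). Maxwell's count is known to be insufficient for Euclidean and cylindrical norms \cite{KL,DK}, but both of these have rotations.

A weaker question is how much connectivity guarantees rigidity. In Euclidean space Vill\'anyi \cite{Vil} proved that $d(d+1)$-connected graphs are rigid, as conjectured by Lov\'asz and Yemini \cite{LY}, while no amount of edge-connectivity is enough. If the tree condition were sufficient, then every $2d$-edge-connected graph would be rigid in every rotation-free space of dimension $d$.

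We show that the tree condition is not sufficient, and we find the true order of the required edge-connectivity for analytic norms.

\subsection{Results}

A norm is \textit{analytic} if it is real analytic away from the origin \cite{DHN}. Let $|\cdot|$ be the Euclidean norm and $D=\operatorname{diag}(1,2,\dots,d)$. For $q\in[1,\infty)\setminus\{2\}$ let $X_q^d$ be $\RR^d$ with the analytic norm
$$N(z)=\bigl(|z|^q+|Dz|^q\bigr)^{1/q}.$$

\begin{theorem}\label{thm:counter}
The space $X_q^d$ is rotation-free. For every $d\ge15$ there is a simple graph which is an edge-disjoint union of $d$ spanning trees and is not rigid in $X_q^d$.
\end{theorem}

The failure cannot be repaired by asking for a constant factor more trees. Let $\lambda(d)$ be the least integer $k$ such that every $k$-edge-connected graph is rigid in every rotation-free analytic space of dimension $d$.

\begin{theorem}\label{thm:threshold}
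For every $d\ge3$ we have
$$d^2/8<\lambda(d)\le10d^2 .$$
\end{theorem}

Both theorems are proved in Section \ref{sec:main}. The examples rest on the fact that in $X_q^d$ the bars between $n$ joints can block at most $2(n-1)$ directions of translation. For the upper bound we divide the graph into blocks that move by translations, and add the rows of the rigidity matrix one block at a time. We take the blocks in random order, an idea that we borrow from Vill\'anyi \cite{Vil}.

In Section \ref{sec:bodies} we show that the examples are extremal in two senses. A \textit{body decomposition} of a graph in a space $X$ is a partition of its vertices into sets, called \textit{bodies}, each of which induces a graph rigid in $X$. The edges between different bodies are the \textit{bars}. A graph is \textit{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbours.

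\begin{theorem}\label{thm:bodies}
Let $X$ be a rotation-free analytic space of dimension $d\ge2$, and let $G$ be a graph with a body decomposition in $X$.
\begin{enumerate}
\item[(a)] Suppose that the bars form a $2$-degenerate graph. Then $G$ is rigid in $X$ if and only if the multigraph obtained by contracting the bodies has $d$ edge-disjoint spanning trees.
\item[(b)] Suppose that every vertex has neighbours in at most one body other than its own. If the edge-connectivity of $G$ is at least $d^2/8+2d$, then $G$ is rigid in $X$.
\end{enumerate}
For $d\ge15$ part (a) is false for $3$-degenerate graphs. The constant $1/8$ in (b) is best possible.
\end{theorem}

Our results do not decide the conjecture for the spaces $\ell_q^d$ themselves. They do show that for even $q\ge4$ it does not extend to their rotation-free subspaces (Remark \ref{rem:subspace}).

\section{Main result}\label{sec:main}

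\subsection{Set-up}

Graphs are finite and simple unless called multigraphs. Throughout, $X=(\RR^d,N)$ is an analytic normed space with $d\ge2$. For $z\ne0$ we write $f_z\in X^*$ for the derivative of $N$ at $z$. Then
$$f_z(z)=N(z),\qquad f_{tz}=\operatorname{sgn}(t)\,f_z\quad(t\ne0).$$
Every non-zero functional is a multiple of some $f_z$: take for $z$ a point of the unit ball at which the functional is largest.

The linear isometries of $X$ form a compact Lie group, which is finite exactly when its Lie algebra is zero. Differentiating $N(e^{tA}z)$ in $t$ shows that $X$ is rotation-free if and only if every linear map $A$ satisfies
\begin{equation}\label{eq:rotfree}
f_z(Az)=0\text{ for all }z\ne0\quad\Longrightarrow\quad A=0.
\end{equation}

A \textit{placement} of a finite set $V$ is an injective map $p:V\to X$. Each pair $ab$ of distinct vertices gives a \textit{row}, the functional on $X^V$ defined by
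$$R_{ab}(u)=f_{p_a-p_b}(u_a-u_b).$$

\begin{definition}
A \textbf{flex} of $G=(V,E)$ at $p$ is a vector $u\in X^V$ with $R_e(u)=0$ for all $e\in E$. If $X$ is rotation-free, then $G$ is \textbf{rigid} in $X$ if at some placement all of its flexes are constant.
\end{definition}

This is the usual notion of infinitesimal rigidity. Allowing non-adjacent vertices to coincide would change nothing, since a small perturbation cannot lower the rank.

We use the following form of the tree packing theorem.

\begin{theorem}[Nash-Williams \cite{NW}, Tutte \cite{Tut}]\label{thm:NWT}
A multigraph has $k$ edge-disjoint spanning trees if and only if, for every partition $\cP$ of its vertices, at least $k(|\cP|-1)$ edges join different parts.
\end{theorem}

\subsection{Construction}

We begin with the Euclidean picture behind the construction.

\begin{example}
Join vertices $a,a'$ of one body to vertices $b,b'$ of another by all four bars. In Euclidean space $f_z$ is proportional to $z$, and
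$$(p_a-p_b)-(p_a-p_{b'})+(p_{a'}-p_{b'})-(p_{a'}-p_b)=0.$$
So the four bars block only three directions of relative translation. Relations of this kind are familiar from the work of Bolker and Roth on complete bipartite frameworks \cite{BR}. Mixing in a second Euclidean norm destroys all rotations, but it at most doubles the bound on the number of blocked directions.
\end{example}

\begin{lemma}\label{lem:norm}
The space $X_q^d$ is rotation-free. For any placement of $n$ vertices in $X_q^d$, the functionals $f_{p_a-p_b}$ span a space of dimension at most $2(n-1)$.
\end{lemma}

\begin{proof}
Identify functionals with vectors using the Euclidean inner product. Then $f_z$ is a positive multiple of
$$|z|^{q-2}z+|Dz|^{q-2}D^2z.$$
The differences $p_a-p_b$ lie in a subspace $S$ of dimension at most $n-1$. Hence all the functionals lie in $S+D^2S$, which gives the second claim.

For the first claim, suppose that
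$$|z|^{q-2}\langle z,Az\rangle+|Dz|^{q-2}\langle D^2z,Az\rangle=0\quad\text{for all }z\neq0.$$
Taking $z=e_i$ gives $A_{ii}=0$. Taking $z=e_i+te_j$ with $i\ne j$ and $t\ne0$ then gives
$$(A_{ij}+A_{ji})+\left(\frac{i^2+j^2t^2}{1+t^2}\right)^{(q-2)/2}(i^2A_{ij}+j^2A_{ji})=0.$$
The middle factor is not constant in $t$, because $q\ne2$. Therefore $A_{ij}+A_{ji}=i^2A_{ij}+j^2A_{ji}=0$, and so $A_{ij}=0$. This proves \eqref{eq:rotfree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take two disjoint copies of $K_{2d}$. Join three vertices of the first to five vertices of the second by all $15$ edges, and add a matching of $d-15$ edges between the copies on other vertices. Each $K_{2d}$ is an edge-disjoint union of $d$ Hamiltonian paths. Combining one path from each copy with one of the $d$ joining edges splits the graph into $d$ spanning trees.

Fix any placement. By Lemma \ref{lem:norm} with $n=8$, the functionals of the joining edges span a space of dimension at most $14+(d-15)=d-1$. So they all vanish on some $v\ne0$. The vector equal to $0$ on the first copy and to $v$ on the second is a non-constant flex.
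\end{proof}

\begin{lemma}\label{lem:ring}
Let $d\ge3$ and $s=\lceil d/2\rceil$. There is a $2\lfloor s^2/4\rfloor$-edge-connected graph which is not rigid in $X_q^d$.
\end{lemma}

\begin{proof}
Arrange $d+1$ disjoint copies of $K_{d^2}$ in a ring. Join each two consecutive copies by a complete bipartite graph with sides $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$, choosing these $d+1$ bipartite graphs to be vertex-disjoint. A cut which splits a copy has at least $d^2-1$ edges. Any other cut contains two of the bipartite graphs. This gives the edge-connectivity.

The vectors $u$ which are constant on each copy form a space of dimension $d(d+1)$. By Lemma \ref{lem:norm}, each bipartite graph imposes at most $2(s-1)\le d-1$ independent conditions on it. At every placement the space of flexes therefore has dimension at least $d+1$.
\end{proof}

\subsection{Adding rows}\label{sec:rows}

From now on $X$ is any rotation-free analytic space. For a partition $\cP$ of $V$, let $L_\cP\subseteq X^V$ be the space of vectors which are constant on each part. For a set $F$ of pairs, let $r_\cP(F)$ be the maximum, over all placements, of the rank of the rows of $F$ restricted to $L_\cP$.

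\begin{definition}
A placement $p$ of $V$ is \textbf{generic} if
\begin{enumerate}
\item[(G1)] it attains $r_\cP(F)$ for every $\cP$ and every $F$;
\item[(G2)] for any distinct $a,b_1,\dots,b_k\in V$ with $k\le d$, the functionals $f_{p_a-p_{b_i}}$ are linearly independent;
\item[(G3)] the Hessian of $N^2$ is positive definite at $p_a-p_b$ for all $a\ne b$.
\end{enumerate}
\end{definition}

Generic placements form a dense open set. Indeed, the set of all placements is connected because $d\ge2$. Each of the finitely many conditions holds where some analytic function is non-zero, so it is enough to satisfy them one at a time. For (G1) this is the definition, and for (G2) we use that the $f_z$ span $X^*$. For (G3), the Hessian is positive semidefinite by convexity, so the function is its determinant. If $N(z)/|z|$ takes its minimum $c$ at $z_0$, then $N^2-c^2|\cdot|^2$ has a minimum at $z_0$. Hence the Hessian of $N^2$ is positive definite there.

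We first deal with complete graphs.

\begin{lemma}\label{lem:complete}
The graph $K_n$ is rigid in $X$ for all $n\ge d^2$.
\end{lemma}

\begin{proof}
Let $\phi(n)$ be the dimension of the space of flexes of $K_n$ at a generic placement. We have $\phi(1)=d$, and (G2) gives
$$\phi(n+1)\le\phi(n)+d-\min\{n,d\}.$$
Hence $\phi(d)\le d+\binom d2$. For $n\ge d$ the sequence is non-increasing, and a flex is determined by its values on $d$ vertices. We claim that if $n\ge d$ and $\phi(n+2)=\phi(n)$, then $\phi(n)=d$. This proves the lemma, since $\phi$ then drops at least once in every two steps until it reaches $d$, and $d+2\binom d2=d^2$.

To prove the claim, take a generic placement $(p_1,\dots,p_n,x_0,y_0)$ and a flex $u$ of $K_n$ at $(p_1,\dots,p_n)$. Put $\Delta(x)=\det(f_{x-p_1},\dots,f_{x-p_d})$. Where $\Delta(x)\ne0$, define $v(x)\in X$ by
$$f_{x-p_i}(v(x)-u_i)=0\qquad(1\le i\le d).$$
By Cramer's rule, $\Delta v$ extends analytically to the complement of $\{p_1,\dots,p_d\}$.

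The placement stays generic when $(x_0,y_0)$ is replaced by a nearby pair $(x,y)$. Since $\phi(n+2)=\phi(n)$, the flex $u$ extends to the two new points, necessarily by $v(x)$ and $v(y)$. Thus, near $(x_0,y_0)$,
\begin{equation}\label{eq:extend}
f_{x-p_i}(v(x)-u_i)=0\quad(1\le i\le n),\qquad f_{x-y}(v(x)-v(y))=0.
\end{equation}
Multiply the last equation by $\Delta(x)\Delta(y)$ and apply the identity theorem. We find that it holds for all distinct $x,y$ at which $v$ is defined.

Now take $x$ near $x_0$, put $y=x+tz$, divide by $t$ and let $t\to0^+$. This gives $f_z(v'(x)z)=0$ for all $z\ne0$, where $v'(x)$ is the derivative of $v$. By \eqref{eq:rotfree} we get $v'(x)=0$, so $v$ equals a constant $c$ near $x_0$. By \eqref{eq:extend} and analyticity, $f_z(c-u_i)=0$ for all $z\neq0$. Therefore $u_i=c$ for every $i$.
\end{proof}

Now fix a graph $G=(V,E)$ and a generic placement $p$. Let $K$ be the space of flexes.

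\begin{definition}
Two vertices $a,b$ lie in the same \textbf{block} if $u_a=u_b$ for all $u\in K$. An edge is \textbf{crossing} if its ends lie in different blocks.
\end{definition}

Let $\cP$ be the partition into blocks and write $r=r_\cP$. The graph $G$ is rigid exactly when there is one block. We have $K\subseteq L_\cP$, and the rows of non-crossing edges vanish on $L_\cP$. So the set $E^\times$ of crossing edges satisfies
\begin{equation}\label{eq:rank}
r(E^\times)=d|\cP|-\dim K.
\end{equation}
Note that a vertex $a$ has at most $d-1$ neighbours in any block other than its own. Otherwise, for $b$ in that block and $u\in K$, condition (G2) would give $d$ independent functionals vanishing on $u_a-u_b$.

The next lemma gives three ways to raise the rank. The third uses the classical collinear placement for a $1$-extension (see \cite{TW}, and \cite{DKN} for normed spaces).

\begin{lemma}\label{lem:add}
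Let $F\subseteq E^\times$, let $a$ be a vertex in a block $B$, and let $S$ be a set of neighbours of $a$ outside $B$. Put $F'=F\cup\{ab:b\in S\}$.
\begin{enumerate}
\item[(i)] If no edge of $F$ contains $a$ and $S\ne\emptyset$, then $r(F')\ge r(F)+1$.
\item[(ii)] If no edge of $F$ meets $B$, then $r(F')\ge r(F)+\min\{|S|,d\}$.
\item[(iii)] If no edge of $F$ meets $B$ and $|S|\ge d^2$, then $r(F')\ge r(F)+d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pick $b\in S$ and $u\in K$ with $u_a\ne u_b$. Move $p_a$ to a new point for which $f_{p_a-p_b}(u_a-u_b)\ne0$. The rows of $F$ do not change, so they still have rank $r(F)$ and vanish on $u\in L_\cP$. The row of $ab$ does not vanish on $u$.

(ii) The vectors of $L_\cP$ supported on $B$ form a copy of $X$. The rows of $F$ vanish on it, and by (G2) the new rows have rank $\min\{|S|,d\}$ on it.

(iii) The set $S$ meets at least two blocks, so some $u\in K$ is not constant on $S$. By Lemma \ref{lem:complete} and (G1), there are $b_0,b_1\in S$ with $R_{b_0b_1}(u)\ne0$. Hence $r(F\cup\{b_0b_1\})=r(F)+1$. Choose further distinct vertices $b_2,\dots,b_d\in S$.

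Consider the placements $p'$ with $p'_a=(p'_{b_0}+p'_{b_1})/2$. They are parametrised by a connected dense open subset of $X^{V\setminus\{a\}}$. On a dense open subset of it, $F\cup\{b_0b_1\}$ has rank $r(F)+1$, because none of these pairs contains $a$. On another dense open subset the functionals $f_{p'_a-p'_{b_i}}$, $1\le i\le d$, are independent, because the $d$ differences can be chosen freely. Take $p'$ in both sets. At $p'$ we have
$$R_{b_0b_1}=R_{ab_0}+R_{ab_1}.$$
So the span of the rows of $F'$ contains those of $F\cup\{b_0b_1\}$ and of $ab_1,\dots,ab_d$. The argument of (ii) shows that these have rank $r(F)+1+d$.
\end{proof}

\subsection{Conclusion}

We need to know that, in a random order of the blocks, a vertex of large degree is unlikely to have few earlier neighbours.

\begin{lemma}\label{lem:order}
Consider $k$ items with positive weights, each at most $d$, and total weight $W$. Order the items and one extra marker uniformly at random. Let $Y$ be the total weight before the marker. Then for $0<s<W$ we have
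$$\Pr(Y<s)\le\frac{s+d}{W-s}.$$
\end{lemma}

\begin{proof}
Let $S_j$ be the weight of the first $j$ items. For $j<k$, given the first $j$ items, the next one has expected weight $(W-S_j)/(k-j)$. Hence
$$\frac{W-s}{k}\sum_{j=0}^{k-1}\Pr(S_j<s)\le\EE\sum_{j=0}^{k-1}(S_{j+1}-S_j)\,\mathbf 1_{\{S_j<s\}}\le s+d.$$
The second inequality holds because the inner sum is the first $S_j$ which is at least $s$. The number of items before the marker is uniform on $\{0,\dots,k\}$ and independent of the order of the items. Since $S_k>s$, we get $\Pr(Y<s)=\frac1{k+1}\sum_{j<k}\Pr(S_j<s)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
With $s=\lceil d/2\rceil$, Lemma \ref{lem:ring} gives $\lambda(d)\ge2\lfloor s^2/4\rfloor+1>d^2/8$.

For the upper bound, let $G$ be $10d^2$-edge-connected, and suppose that it has at least two blocks. Order the blocks uniformly at random. Starting from the empty set, go through the blocks in this order, and at each block $B$ add all edges between $B$ and earlier blocks. Let $\rho_B$ be the resulting increase of $r$. By \eqref{eq:rank},
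$$\sum_B\rho_B=r(E^\times)<d|\cP|.$$
We reach a contradiction by showing that $\EE\rho_B\ge d$ for every block $B$.

Let $\nu$ be the number of vertices of $B$ which have a neighbour outside $B$. At least $10d^2$ edges leave $B$, so some $a\in B$ has $W\ge10d^2/\nu$ neighbours outside $B$. Let $Y$ be the number of neighbours of $a$ in earlier blocks. Let $Z$ be the number of vertices of $B\setminus\{a\}$ with a neighbour in an earlier block. Any given other block precedes $B$ with probability $1/2$, so $\EE Z\ge(\nu-1)/2$.

Add the edges at $a$ first, using Lemma \ref{lem:add}(ii) and (iii). Then treat the other vertices of $B$ one at a time, using Lemma \ref{lem:add}(i). This gives
$$\rho_B\ge\min\{Y,d\}+\mathbf 1_{\{Y\ge d^2\}}+Z.$$
If $\nu>2d$, then $\EE Z\ge d$ and we are done. Assume that $\nu\le2d$, so that $W-d\ge8d^2/\nu$. We apply Lemma \ref{lem:order} with $B$ as the marker. The items are the other blocks containing neighbours of $a$, each weighted by the number of those neighbours. We obtain $\Pr(Y<d)\le\nu/(4d)$, and therefore
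$$\EE\min\{Y,d\}\ge d-\nu/4.$$
If $\nu\ge2$, then $\EE Z\ge\nu/4$, so $\EE\rho_B\ge d$. If $\nu=1$, then $W\ge10d^2$, and Lemma \ref{lem:order} gives
$$\Pr(Y\ge d^2)\ge1-\frac{d^2+d}{9d^2}>\frac14.$$
Again $\EE\rho_B\ge d$.
\end{proof}

\begin{remark}\label{rem:subspace}
For an even integer $q$, Hilbert's identity expresses $|z|^q$ as a finite sum of $q$-th powers of real linear forms (see \cite{Rez}). So for even $q\ge4$ the space $X_q^d$ is isometric to a subspace of some $\ell_q^m$. By Theorem \ref{thm:counter}, a proof of the conjecture for $\ell_q^d$ must use some property that its rotation-free subspaces do not inherit.
\end{remark}

\section{Bodies joined by bars}\label{sec:bodies}

By Lemma \ref{lem:norm}, each extra joint in $X_q^d$ blocks at most two new directions. We now show that no rotation-free analytic norm does worse. We keep the notation of Section \ref{sec:rows}. The argument is in the spirit of Blaschke's characterisation of ellipsoids by their flat shadow boundaries \cite{Bla}.

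\begin{lemma}\label{lem:two}
Let $F\subseteq E^\times$, and let $a$ be a vertex contained in no edge of $F$. If $ab_1$ and $ab_2$ are distinct crossing edges, then $r(F\cup\{ab_1,ab_2\})=r(F)+2$.
\end{lemma}

\begin{proof}
Let $K'\supseteq K$ be the common kernel in $L_\cP$ of the rows of $F$. It does not depend on $p_a$. Define $\pi_i:K'\to X$ by $\pi_i(u)=u_a-u_{b_i}$.

Each $\pi_i$ has rank at least $2$. Indeed, by Lemma \ref{lem:add}(i) and (G1), the functional $f_{p_a-p_{b_i}}$ is non-zero on $\pi_i(K')$, and it vanishes on the non-zero subspace $\pi_i(K)$. So we can choose $u,u'\in K'$ such that $\pi_iu,\pi_iu'$ are independent for both $i=1,2$.

Suppose that the lemma fails. Moving $p_a$ to a point $x$, we see that
\begin{equation}\label{eq:dep}
f_{x-p_{b_1}}\circ\pi_1\quad\text{and}\quad f_{x-p_{b_2}}\circ\pi_2\quad\text{are linearly dependent.}
\end{equation}
By continuity this holds for all $x\notin\{p_{b_1},p_{b_2}\}$. We let $x$ tend first to infinity and then to $p_{b_2}$.

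Put $x=tz$ and let $t\to\infty$. Then $f_z\circ\pi_1$ and $f_z\circ\pi_2$ are dependent for every $z\ne0$. Hence
$$g(\pi_1u)\,g(\pi_2u')=g(\pi_1u')\,g(\pi_2u)\qquad\text{for all }g\in X^*.$$
Both sides are products of linear forms in $g$. By unique factorisation, $\pi_2u=c\,\pi_1u$ and $\pi_2u'=c\,\pi_1u'$ for some $c\ne0$. Let $U$ be the plane spanned by $\pi_1u$ and $\pi_1u'$.

Now put $w=p_{b_2}-p_{b_1}$ and $x=p_{b_2}+tz$ with $t>0$ small. By \eqref{eq:dep}, the restrictions $f_{w+tz}|_U$ and $f_z|_U$ are dependent. Letting $t\to0$ shows that $f_w|_U$ and $g|_U$ are dependent for every $g\in X^*$, so $f_w|_U=0$. We may therefore divide by $t$ before taking the limit. With $H$ the Hessian of $N$ at $w$, we find that
$$H(z,\cdot)|_U\quad\text{and}\quad f_z|_U\quad\text{are linearly dependent for all }z\ne0.$$
The Hessian of $N^2/2$ at $w$ is $N(w)H+f_w\otimes f_w$. So by (G3), the form $H$ is an inner product on $U$.

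Let $P:X\to U$ be the projection defined by $H(Pz,\cdot)|_U=H(z,\cdot)|_U$. Let $J$ be a rotation of $(U,H)$ by a right angle, and put $A=JP\ne0$. If $Pz=0$, then $Az=0$. If $Pz\ne0$, then $f_z|_U$ is a multiple of $H(Pz,\cdot)|_U$, which vanishes on $JPz$. In both cases $f_z(Az)=0$, contradicting \eqref{eq:rotfree}.
\end{proof}

Adding vertices one at a time, Lemmas \ref{lem:add}(i) and \ref{lem:two} show that
\begin{equation}\label{eq:degenerate}
r(F)=|F|\qquad\text{for every $2$-degenerate }F\subseteq E^\times.
\end{equation}
To apply this to dense sets of bars, we need large $2$-degenerate subgraphs.

\begin{lemma}\label{lem:sparse}
A bipartite graph with $m$ edges has a $2$-degenerate subgraph with $h$ edges, where $m\le h+h^2/16$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Discard isolated vertices and let $\delta$ be the minimum degree. Delete a vertex of degree $\delta$, and take a subgraph with $h'$ edges given by induction. If $\delta=1$, put the deleted edge back and take $h=h'+1$.

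If $\delta\ge2$, put two of the deleted edges back and take $h=h'+2$. It is enough to check that $4\delta\le h'+9$. A bipartite graph of minimum degree $\delta$ has at least $\delta^2$ edges, so
$$(4\delta-2)^2-4=16\delta(\delta-1)\le16(m-\delta)\le(h'+8)^2-64.$$
Hence $4\delta-2<h'+8$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bodies}]
At a generic placement every flex is constant on each body, so every block is a union of bodies.

(a) Suppose that the contracted multigraph does not have $d$ edge-disjoint spanning trees. By Theorem \ref{thm:NWT}, the bodies can be grouped into some number $k$ of parts with fewer than $d(k-1)$ bars between the parts. At every placement there is then a non-constant flex which is constant on each part.

Conversely, if the trees exist, then $|E^\times|\ge d(|\cP|-1)$. All crossing edges are bars, so $r(E^\times)=|E^\times|$ by \eqref{eq:degenerate}. Now \eqref{eq:rank} gives $\dim K\le d$, and $G$ is rigid.

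(b) Suppose that there are at least two blocks. For each pair of bodies lying in different blocks, apply Lemma \ref{lem:sparse} to the bipartite graph of bars between them. Let the $i$-th such graph have $m_i$ edges, and let its subgraph have $h_i$ edges. By hypothesis no two of these graphs have edges at a common vertex, so the union of the subgraphs is $2$-degenerate. By \eqref{eq:degenerate} its rows are independent on $L_\cP$, and \eqref{eq:rank} gives $\sum h_i<d|\cP|$. Also $h_i\le d$, because the rows of the $i$-th subgraph depend only on the relative velocity of two blocks. Therefore
$$|E^\times|=\sum m_i\le\Bigl(1+\frac d{16}\Bigr)\sum h_i<\Bigl(d+\frac{d^2}{16}\Bigr)|\cP|.$$
So fewer than $d^2/8+2d$ edges leave some block, which is a contradiction.

It remains to prove sharpness. By Lemma \ref{lem:complete}, copies of $K_{d^2}$ may serve as bodies. Using them in place of $K_{2d}$ in the proof of Theorem \ref{thm:counter} gives a non-rigid graph with two bodies and $d$ bars, and the bars form a $3$-degenerate graph. The graph of Lemma \ref{lem:ring} satisfies the hypothesis on neighbours in (b), is not rigid, and has edge-connectivity at least $d^2/8-1/2$.
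\end{proof}

\section{Further research directions}

\subsection{The constant and the smallest dimension}
Theorem \ref{thm:bodies}(b) suggests that $\lambda(d)=(1/8+o(1))d^2$. A proof would need a better bound in Lemma \ref{lem:complete}. It is conjectured in \cite{DKN} that $K_{2d}$ is already rigid in every normed space of dimension $d$. It would also be interesting to find the smallest dimension in which the tree condition fails. By \cite{Dew20} and Theorem \ref{thm:counter}, it lies between $3$ and $15$.

\subsection{Norms which are not analytic}
Analyticity allows us to move one vertex far away in order to prove a statement about generic placements. This step is not available for polyhedral norms, where rigidity is not a generic property \cite{Dew25}. We do not know whether edge-connectivity $O(d^2)$ forces rigidity in every rotation-free space.

\subsection{Vertex-connectivity}
The graphs of Lemma \ref{lem:ring} can be disconnected by deleting about $d/2$ vertices. One can therefore ask whether vertex-connectivity $O(d)$ forces rigidity in every rotation-free analytic space. This would contrast with the Euclidean case, where the bound $d(d+1)$ of \cite{Vil} is sharp \cite{LY}.

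\begin{thebibliography}{DHN24}

\bibitem[Bla16]{Bla} W. Blaschke. \textit{Kreis und Kugel}. Veit, Leipzig, 1916.

\bibitem[BR80]{BR} E. D. Bolker and B. Roth. When is a bipartite graph a rigid framework? \textit{Pacific J. Math.} 90 (1980).

\bibitem[Dew20]{Dew20} S. Dewar. Infinitesimal rigidity in normed planes. \textit{SIAM J. Discrete Math.} 34 (2020). arXiv:1812.06022.

\bibitem[Dew21]{Dew21} S. Dewar. Equivalence of continuous, local and infinitesimal rigidity in normed spaces. \textit{Discrete Comput. Geom.} 65 (2021). arXiv:1809.01871.

\bibitem[Dew25]{Dew25} S. Dewar. Uniquely realisable graphs in polyhedral normed spaces. arXiv:2504.02139.

\bibitem[DHN24]{DHN} S. Dewar, J. Hewetson and A. Nixon. Uniquely realisable graphs in analytic normed planes. \textit{Int. Math. Res. Not.} (2024).

\bibitem[DK23]{DK} S. Dewar and D. Kitson. Rigid graphs in cylindrical normed spaces. arXiv:2305.08421.

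\bibitem[DKN22]{DKN} S. Dewar, D. Kitson and A. Nixon. Which graphs are rigid in $\ell_p^d$? \textit{J. Global Optim.} 83 (2022). arXiv:2007.15978.

\bibitem[Kit15]{Kit} D. Kitson. Finite and infinitesimal rigidity with polyhedral norms. \textit{Discrete Comput. Geom.} 54 (2015). arXiv:1401.1336.

\bibitem[KL20]{KL} D. Kitson and R. H. Levene. Graph rigidity for unitarily invariant matrix norms. \textit{J. Math. Anal. Appl.} 491 (2020). arXiv:1709.08967.

\bibitem[KP13]{KPinf} D. Kitson and S. C. Power. The rigidity of infinite graphs. arXiv:1310.1860.

\bibitem[KP14]{KP} D. Kitson and S. C. Power. Infinitesimal rigidity for non-Euclidean bar-joint frameworks. \textit{Bull. Lond. Math. Soc.} 46 (2014). arXiv:1304.3385.

\bibitem[Lam70]{Lam} G. Laman. On graphs and rigidity of plane skeletal structures. \textit{J. Engrg. Math.} 4 (1970).

\bibitem[LY82]{LY} L. Lov\'asz and Y. Yemini. On generic rigidity in the plane. \textit{SIAM J. Algebraic Discrete Methods} 3 (1982).

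\bibitem[NW61]{NW} C. St. J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \textit{J. London Math. Soc.} 36 (1961).

\bibitem[PG27]{PG} H. Pollaczek-Geiringer. \"Uber die Gliederung ebener Fachwerke. \textit{Z. Angew. Math. Mech.} 7 (1927).

\bibitem[Rez92]{Rez} B. Reznick. Sums of even powers of real linear forms. \textit{Mem. Amer. Math. Soc.} 96 (1992), no. 463.

\bibitem[Tay84]{Tay} T.-S. Tay. Rigidity of multi-graphs. I. Linking rigid bodies in $n$-space. \textit{J. Combin. Theory Ser. B} 36 (1984).

\bibitem[TW85]{TW} T.-S. Tay and W. Whiteley. Generating isostatic frameworks. \textit{Structural Topology} 11 (1985).

\bibitem[Tut61]{Tut} W. T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \textit{J. London Math. Soc.} 36 (1961).

\bibitem[Vil25]{Vil} S. Vill\'anyi. Every $d(d+1)$-connected graph is globally rigid in $\RR^d$. \textit{J. Combin. Theory Ser. B} 173 (2025).

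\end{thebibliography}

\end{document}
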